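\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Equality and sharp stability for vertex numbers\\ in Poisson hyperplane tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sd}{{\mathbb S}^{d-1}}
\newcommand{\Su}{{\mathbb S}_u}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\D}{{\rm d}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\vp}{{\rm vp}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\maketitle

\begin{abstract}
Schneider showed that isotropy maximizes the variance of the vertex number of the typical $k$-face of a stationary Poisson hyperplane tessellation in $\Rd$. He determined all maximizers only for $k=d$. We prove that for every $k\in\{2,\dots,d\}$ the maximizers are precisely the linear images of isotropic tessellations. Moreover, we determine the distance of the variance from either of its extreme values, up to factors depending only on $d$. This gives a Wasserstein stability estimate with the optimal exponent $1/d$. Finally, we show that in high dimensions the extremal property of isotropy does not extend to all moments of the vertex number.
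\end{abstract}

\section{Introduction}\label{sec1}

Let $\widehat X$ be a stationary Poisson hyperplane process in $\Rd$, $d\ge2$. Its directional distribution $\varphi$ is an even probability measure on the sphere $\Sd$. We always assume that the support of $\varphi$ spans $\Rd$, so that $\widehat X$ divides the space into bounded polytopes. The typical $k$-face of this tessellation is denoted by $Z^{(k)}$; see \cite{SW08,HS24} for background. Its vertex number $f_0(Z^{(k)})$ has mean $2^k$ for every $\varphi$, and the distribution of this number does not change under invertible linear maps of $\widehat X$.

For $2\le k\le d$, Schneider \cite[Thm.~1.2]{Sch16}, building on \cite{Sch09,Sch10}, proved that
\begin{equation}\label{old}
0\le \Var f_0(Z^{(k)})\le M_k:=2^kk!\sum_{j=0}^k\frac{\kappa_j^2}{4^j(k-j)!}-4^k,
\end{equation}
where $\kappa_j$ is the volume of the unit ball $B^j$. The lower bound is attained exactly by the parallel processes, which have only $d$ directions. The upper bound is attained by linear images of isotropic processes. Uniqueness of these maximizers is obtained in \cite{Sch16} only for $k=d$. The same restriction applies to the stability assertions there, which rest on work of B\"or\"oczky and Hug \cite{BH10}. We know of no later work that removes it.

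\begin{theorem}\label{T1}
Let $2\le k\le d$. Then $\Var f_0(Z^{(k)})=M_k$ if and only if $\widehat X$ is a linear image of an isotropic process.
\end{theorem}

For $k<d$, the variance depends on certain projections of the associated zonoid of $\widehat X$. The difficulty is that these projections are selected by $\varphi$ itself, which may be singular or discrete. Nevertheless, both gaps in \eqref{old} can be determined up to constant factors.

We call $\varphi$ {\em balanced} if $\int\langle x,u\rangle^2\varphi(\D u)=|x|^2/d$ for all $x$. Every process has a linear image with balanced directional distribution (see Section~\ref{sec2}). Let $\sigma$ be the uniform distribution on $\Sd$, and let $[u_1,\dots,u_j]$ be the $j$-volume of the parallelepiped spanned by $u_1,\dots,u_j$. Put
\begin{align*}
D(\varphi)&=\iint[u,v]\,\sigma(\D u)\sigma(\D v)-\iint[u,v]\,\varphi(\D u)\varphi(\D v),\\
T(\varphi)&=\min_{b_1,\dots,b_d\in\Sd}\int\min_i\dist(u,\R b_i)\,\varphi(\D u).
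\end{align*}
The energy $D(\varphi)$ is nonnegative and vanishes only for $\varphi=\sigma$, while $T(\varphi)$ vanishes only for parallel processes.

\begin{theorem}\label{T2}
There are constants $c,C>0$, depending only on $d$, such that for balanced $\varphi$ and $2\le k\le d$,
\begin{align}
c\,D(\varphi)&\le M_k-\Var f_0(Z^{(k)})\le C\,D(\varphi),\label{top}\\
c\,T(\varphi)&\le \Var f_0(Z^{(k)})\le C\,T(\varphi).\label{bottom}
\end{align}
The right inequality of \eqref{top} also holds if $\varphi$ is not balanced.
\end{theorem}

The constant $c$ in \eqref{top} comes from compactness arguments and is not explicit. Let $W$ be the Wasserstein distance of order one on $\Sd$.

\begin{corollary}\label{C1}
Let $2\le k\le d$. For balanced $\varphi$,
$$ W(\varphi,\sigma)\le C\big(M_k-\Var f_0(Z^{(k)})\big)^{1/d},$$
and the exponent $1/d$ cannot be increased. Over all processes with at most $n\ge d$ directions, the infimum of $M_k-\Var f_0(Z^{(k)})$ lies between $c\,n^{-d/(d-1)}$ and $C\,n^{-d/(d-1)}$. Here $c,C>0$ depend only on $d$.
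\end{corollary}

Even for $k=d$, we need a sharp stability form of the Blaschke--Santal\'o inequality. Earlier estimates are due to B\"or\"oczky \cite{Bor10}, Ball and B\"or\"oczky \cite{BB11}, Ivaki \cite{Iva15} (in the plane), and B\"or\"oczky, Patsalos and Saroglou \cite{BPS26}. We use an expansion near the ball, in the spirit of Fuglede's work \cite{Fug89} on the isoperimetric inequality. As a by-product, we obtain the optimal Banach--Mazur exponent for symmetric bodies in dimensions $d\ge4$ (Corollary~\ref{C2}).

It is natural to ask whether isotropy maximizes all moments of the vertex number. It does not.

\begin{theorem}\label{T3}
For every sufficiently large $d$ there is a stationary Poisson hyperplane process in $\Rd$ for which $\E f_0(Z^{(d)})^m$ is strictly larger than in the isotropic case, for all $m$ with $(\log d)^2\le m\le\sqrt d$.
\end{theorem}

We do not decide the corresponding question in small dimensions, or for the third moment.

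Section~\ref{sec2} reduces the problem to volume products and contains the expansion near the ball. Section~\ref{sec3} gives the characterization of ellipsoids behind Theorem~\ref{T1}, and Section~\ref{sec4} the inequalities that make it quantitative. Theorems~\ref{T1} and~\ref{T2} and their corollaries are proved in Section~\ref{sec5}, and Theorem~\ref{T3} in Section~\ref{sec6}.

\section{Volume products}\label{sec2}

Up to the end of Section~\ref{sec5}, the letters $c,C$ denote positive constants depending only on $d$, whose values may change. For a Lipschitz function $f$ on $\Sd$ we write
$$ \bar f=\int f\,\D\sigma,\qquad \|f\|^2=\|f\|_2^2+\|\nabla f\|_2^2,$$
where $\|\cdot\|_p$ is the norm of $L^p(\sigma)$. The subsphere $\Su=\Sd\cap u^\perp$ has uniform distribution $\sigma_u$ and gradient $\nabla_u$, and $\|f\|_{(u)}$ is the corresponding Sobolev norm of the restriction of $f$ to $\Su$. By $f_\ell$ we denote the component of $f$ in the spherical harmonics of degree $\ell$, on which $-\Delta$ has the eigenvalue $\lambda_\ell=\ell(\ell+d-2)$. Thus $Qf=f_0+f_2$ is the orthogonal projection of $f$ to the restrictions of quadratic forms.

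A {\em body} is a $0$-symmetric convex body $K$ with interior points. We write its support function on $\Sd$ as $h=1+w$. Its volume product is $\vp(K)={\rm vol}(K){\rm vol}(K^\circ)$, and we put
$$ \delta(K)=1-\vp(K)/\kappa_d^2.$$
For an orthogonal projection $K|L$, these quantities are taken within $L$. By the Blaschke--Santal\'o inequality, $\delta(K)\ge0$, with equality precisely for ellipsoids. For this and the other standard facts of convexity used below, see \cite{Sch14}.

Mixed volumes $V$ are regarded as multilinear functions of differences of support functions, scaled so that $V(1,\dots,1)=1$. In particular, $V(K):=V(h,\dots,h)={\rm vol}(K)/\kappa_d$, and
$$ V(f,1,\dots,1)=\bar f,\qquad \Lambda(f):=V(f,f,1,\dots,1)=\|f\|_2^2-\frac{\|\nabla f\|_2^2}{d-1}.$$
Mixed volumes in $u^\perp$, scaled in the same way, are denoted by $V_u$.

The body $K$ is a {\em zonoid} with generating measure $\mu$, a finite even measure on $\Sd$, if
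$$ h(x)=\beta^{-1}\int|\langle x,u\rangle|\,\mu(\D u),\qquad \beta=\int|\langle e_1,u\rangle|\,\sigma(\D u).$$
We have $h_\ell=\alpha_\ell\mu_\ell$, where $\alpha_0=1$ and $|\alpha_\ell|\ge c\,\ell^{-(d+2)/2}$ for even $\ell\ge2$; these are the classical multipliers of the cosine transform. So $\mu$ is unique, and $B^d$ is generated by $\sigma$. The generating measure of $K|u^\perp$ is a constant multiple of the image of $[u,v]\mu(\D v)$ under normalized projection to $\Su$. Further,
\begin{equation}\label{proj}
V(h,f^{(2)},\dots,f^{(d)})=\int V_u(f^{(2)},\dots,f^{(d)})\,\mu(\D u).
\end{equation}
If $\mu=\varphi$, then $\bar w=0$, and \eqref{proj} shows that $1+\Lambda(w)$ is a constant multiple of $\iint[u,v]\,\varphi(\D u)\varphi(\D v)$. Since $w$ is even, $\|\nabla w\|_2^2\ge2d\|w\|_2^2$. Hence
\begin{equation}\label{energy}
c\|w\|^2\le D(\varphi)\le C\|w\|^2 .
\end{equation}

Given a zonoid $K$, let $(U_1,\dots,U_d)$ have a density proportional to $[u_1,\dots,u_d]$ with respect to $\mu^d$. Put
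$$ L_j=U_1^\perp\cap\dots\cap U_{d-j}^\perp,\qquad \delta_j(K)=\E\delta(K|L_j),$$
so that $\delta_d=\delta$. Each $\delta_j$ is linearly invariant, because $K|L_j$ is linearly equivalent to the image of $K$ in $\Rd/{\rm span}(U_1,\dots,U_{d-j})$ and a linear map multiplies all determinants by the same factor. Conditioning on $U_1$, we get
\begin{equation}\label{rec}
\delta_j(K)=\int\delta_j(K|u^\perp)\,\frac{V_u(K|u^\perp)}{V(K)}\,\mu(\D u),\qquad 2\le j\le d-1.
\end{equation}

The zonoid $K$ generated by $\varphi$ is a dilate of the associated zonoid of $\widehat X$. Schneider's formula \cite[Thm.~1.1 with $r=s=0$]{Sch16} reads
$$ \E f_0(Z^{(k)})^2=\sum_{j=0}^ka_{kj}\,\E\vp(K|L_j),\qquad a_{kj}=\frac{2^{k-2j}k!}{(k-j)!}.$$
The terms with $j\le1$ are constant. Therefore
\begin{align}
M_k-\Var f_0(Z^{(k)})&=\sum_{j=2}^ka_{kj}\kappa_j^2\,\delta_j(K),\label{gap}\\
\Var f_0(Z^{(k)})&=\sum_{j=2}^ka_{kj}\,\E\big(\vp(K|L_j)-4^j/j!\big).\label{var}
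\end{align}
The terms of \eqref{var} are nonnegative by Reisner's inequality for zonoids.

We call a body {\em normalized} if $Qw=0$. For a zonoid, this means that $\mu$ is a balanced probability measure. Every body has a normalized linear image, namely a dilate of its position of minimal mean width \cite{GM00}. Indeed, if $A=I$ minimizes
$$\int_{\Rd} h(Ax)e^{-|x|^2}\D x=\int_{\Rd} h(x)e^{-|A^{-1}x|^2}\D x$$
over ${\rm SL}(d)$, then differentiation gives $h_2=0$. Applying $A$ to $\widehat X$ transforms its associated zonoid by $A^{-\top}$, so every process has a balanced linear image.

The normalized bodies form a compact set. They are bounded since $\bar h=1$, and a limit contained in $e_1^\perp$ would satisfy $\int h(x)(x_1^2-1/d)\,\D\sigma<0$. The only normalized ellipsoid is $B^d$, because semiaxes $a_1>a_2$ give $\int h(x)(x_1^2-x_2^2)\,\D\sigma>0$.

\begin{lemma}\label{local}
There is $\eps_0=\eps_0(d)>0$ such that every body with $\|w\|_\infty\le\eps\le\eps_0$ satisfies
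$$ \|w-Qw\|^2\le C\delta(K)+C\eps\|w\|^2.$$
\end{lemma}

\begin{proof}
After a dilatation we may assume $\bar w=0$. Put $\psi=\sum_{\ell\le d}w_\ell$, $z=w-\psi$ and $\eta=\eps\|w\|^2$. Since $\|\psi\|_{C^2}\le C\|w\|_2\le C\eps$, the function $g=1+\psi$ is a support function. Let $a=V(g,\dots,g)$ and $b=V(h,h,g,\dots,g)$. The Aleksandrov--Fenchel inequalities give $V(K)^2a^{d-2}\le b^d$.

By multilinearity and the orthogonality of spherical harmonics,
$$ a=1+\tbinom d2\Lambda(\psi)+O(\eta),\qquad V(z,g,\dots,g)=O(\eta).$$
The cofactor tensor $S$ of $\nabla^2g+gI$ is divergence free and equals $I+O(\eps)$. Integration by parts, first for smooth $h$ and then by approximation, gives
$$ V(z,z,g,\dots,g)=\frac1{d-1}\int\big(z^2\,{\rm tr}\,S-S(\nabla z,\nabla z)\big)\D\sigma=\Lambda(z)+O(\eta).$$
Thus $b=a+\Lambda(z)+O(\eta)$. Using $\log t\le t-1$, we obtain
$$ \log V(K)\le\log a+\tfrac d2\log(b/a)\le\tbinom d2\Lambda(\psi)+\tfrac d2\Lambda(z)+C\eta.$$
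Also $V(K^\circ)=\int h^{-d}\D\sigma=1+\binom{d+1}2\|w\|_2^2+O(\eta)$. Together these yield
$$ \log(1-\delta(K))\le-\frac d2\sum_{2\le\ell\le d}(\lambda_\ell-2d)\|w_\ell\|_2^2-\frac d2\sum_{\ell>d}\Big(\frac{\lambda_\ell}{d-1}-d-2\Big)\|w_\ell\|_2^2+C\eta.$$
The coefficient in parentheses is zero for $\ell=2$ and at least $c(1+\lambda_\ell)$ for $\ell>2$. For small $\eps_0$ the left side is at least $-2\delta(K)$. This proves the lemma.
\end{proof}

\section{A characterization of ellipsoids}\label{sec3}

For $d\ge3$, it is classical that a body is an ellipsoid if all its projections to hyperplanes are ellipsoids. We show that for a zonoid the directions in the support of the generating measure suffice. The two lemmas are stated in the generality needed later.

Call five unit vectors {\em admissible} if any three of them are linearly independent.

\begin{lemma}\label{glue}
Let $d\ge3$, and let $A\subset\Sd$ contain admissible vectors $u_1,\dots,u_5$. For $u\in A$, let a quadratic form $q_u$ on $u^\perp$ and a number $e(u)\ge0$ be given, with
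$$ |q_u-q_v|\le e(u)+e(v)\quad\text{on }\Su\cap v^\perp\text{ for }u\ne\pm v.$$
Then there is a quadratic form $q$ on $\Rd$ with $\|q\|_\infty\le C'\max_i\|q_{u_i}\|_\infty$ and
$$ |q-q_u|\le C'\Big(e(u)+\sum_{i=1}^5e(u_i)\Big)\quad\text{on }\Su\text{ for all }u\in A.$$
The constant $C'$ is uniform on compact sets of admissible quintuples.
\end{lemma}

\begin{proof}
Choose linear coordinates with $x_i=\langle x,u_i\rangle$ for $i\le3$. Each quadratic monomial omits some $x_i$ with $i\le3$. Give it, in $q$, the coefficient that it has in $q_{u_i}$ for the least such $i$. If it omits both $x_i$ and $x_j$, its coefficients in $q_{u_i}$ and $q_{u_j}$ differ by at most $C'(e(u_i)+e(u_j))$. This gives the bound for $q$ and the assertion for $u_1,u_2,u_3$.

A quadratic form on $u^\perp$ that vanishes on three distinct hyperplanes of $u^\perp$ is zero. Hence the assertion passes from three vectors to any $u$ for which their projections to $u^\perp$ are pairwise linearly independent, with a locally uniform constant. This applies first to $u_4$ and $u_5$. Now let $u$ be arbitrary. If $u=\pm u_i$, the other four projections are pairwise independent. Otherwise no projection vanishes and at most two lie on any one line, so three are pairwise independent. Compactness gives a uniform constant.
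\end{proof}

Let $n\ge2$. We say that a convex function $H$ on $\R^n$ is {\em generated} by a locally finite measure $\nu$ on the space of affine hyperplanes if, for all $y,z$,
\begin{equation}\label{second}
\begin{split}
&H(y+z)+H(y-z)-2H(y)\\
&\qquad=\int\big(\dist(y+z,E)+\dist(y-z,E)-2\dist(y,E)\big)\,\nu(\D E).
\end{split}
\end{equation}
The integrand lies in $[0,2|z|]$ and vanishes unless $E$ meets the segment with endpoints $y\pm z$. In particular, $H$ is differentiable at $y$ if the hyperplanes through $y$ have measure zero. The union $G$ of the hyperplanes in $\supp\nu$ is closed. The components of $\R^n\setminus G$ are convex, and $H$ is affine on each of them.

\begin{lemma}\label{cap}
Let $\Omega$ be a bounded component of $\R^n\setminus G$, and let $l$ be the affine function that equals $H$ on $\Omega$. If a polynomial $p$ of degree at most two satisfies $p=(H-l)\phi$ on $G$, with a continuous function $\phi$, then $p=0$.
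\end{lemma}

\begin{proof}
Otherwise we may assume $p(y_0)<0$ for some $y_0\in\Omega$. Since $p=0$ on $\partial\Omega$, on each line through $y_0$ it has a zero on either side of $y_0$. Hence the quadratic part of $p$ is positive definite, $\Omega=\{p<0\}$ is an open ellipsoid, and $\nabla p\ne0$ on $\partial\Omega$.

Every point of $\partial\Omega$ lies in a hyperplane of $\supp\nu$. Such a hyperplane misses $\Omega$, so it is the tangent hyperplane. As $n\ge2$, the tangent hyperplanes cover $\R^n\setminus\Omega$, which therefore equals $G$. There are uncountably many of them, so one is not an atom of $\nu$. At its point of contact $y$, the function $H$ is differentiable, with the same derivative as $l$. Then $p(y')=o(|y'-y|)$ for $y'\notin\Omega$, contrary to $\nabla p(y)\ne0$.
\end{proof}

\begin{proposition}\label{rigid}
Let $K\subset\Rd$, $d\ge3$, be a zonoid with generating measure $\mu$. If $K|u^\perp$ is an ellipsoid for all $u\in\supp\mu$, then $K$ is an ellipsoid.
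\end{proposition}

\begin{proof}
The generating measure of an ellipsoid of dimension at least two has no atoms. Hence $\mu(L\setminus\{\pm u\})=0$ whenever $L$ is a two-dimensional subspace and $u\in L\cap\supp\mu$. Since $\supp\mu$ spans $\Rd$, it follows first that $\mu$ has no atoms, and then that every two-dimensional subspace has measure zero. So we can choose admissible $u_1,\dots,u_5\in\supp\mu$ one after another. Lemma~\ref{glue}, with $e=0$, gives a quadratic form $q$ such that $h^2=q$ on $u^\perp$ for all $u\in\supp\mu$.

Suppose that some $x_0$ lies in none of these hyperplanes. Near $x_0$, the function $h$ coincides with a linear function $l$. The restriction $H$ of $h$ to the affine space $\{l=1\}$ is generated by a measure whose support consists of the nonempty sets $u^\perp\cap\{l=1\}$, $u\in\supp\mu$. On the component containing $x_0/h(x_0)$ we have $H=1$, so this component is bounded. On $G$ we have $q-1=(H-1)(H+1)$. By Lemma~\ref{cap}, $q=1$ on $\{l=1\}$, that is, $q=l^2$. But then $h$ vanishes on the nonzero subspace $u_1^\perp\cap\ker l$, which is impossible. Thus $h^2=q$ everywhere.
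\end{proof}

\section{Restrictions to great subspheres}\label{sec4}

In this section $d\ge3$, and $K$ is a zonoid with generating measure $\mu$. We compare norms on $\Sd$ with $\mu$-averages of norms on the subspheres $\Su$. No regularity of $\mu$ is assumed. Instead we use that $\mu$ generates the function being restricted.

\begin{lemma}\label{up}
If $\|w\|_\infty\le1/2$, then $\int\|w\|_{(u)}^2\,\mu(\D u)\le C\|w\|^2$.
\end{lemma}

\begin{proof}
Gradients of converging convex functions converge boundedly almost everywhere on compact sets. So $\|w\|$ and $\|w\|_{(u)}$ are continuous in $(K,u)$, and after averaging over rotations near the identity we may assume that $h$ is smooth. For smooth $F$, formula \eqref{proj} gives
$$ \iint F\,\D\sigma_u\,\mu(\D u)=V(h,F,1,\dots,1)=\int F\Big(h+\frac{\Delta w}{d-1}\Big)\D\sigma.$$
Take $F=w^2+|\nabla w|^2$. We have $\int w^2\Delta w\,\D\sigma=-2\int w|\nabla w|^2\D\sigma$. Since $\nabla^2w+hI$ is positive semidefinite, integration by parts also gives
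$$ 0\le\int(\nabla^2w+hI)(\nabla w,\nabla w)\,\D\sigma=\int\big(h-\tfrac12\Delta w\big)|\nabla w|^2\,\D\sigma .$$
Thus $\int|\nabla w|^2\Delta w\,\D\sigma\le3\|w\|^2$, and the lemma follows.
\end{proof}

Let $B(x,\rho)$ be the closed geodesic ball in $\Sd$. If $f''\ge-C$ along great circles in the sense of distributions, then moving in the direction of the gradient shows that
\begin{equation}\label{grad}
|\nabla f(x)|\le\rho^{-1}\osc_{B(x,\rho)}f+C\rho\qquad(\rho>0)
\end{equation}
wherever $f$ is differentiable. Here $\osc$ is the maximum minus the minimum. Since $h''+h\ge0$, this applies to $f=h-g$ when $\|h\|_\infty$ and $\|g\|_{C^2}$ are bounded.

The following converse of Lemma~\ref{up} is the main step towards \eqref{top}.

\begin{lemma}\label{down}
There is $\eps=\eps(d)>0$ such that, if $\|g-1\|_{C^2}\le\eps$ and $f=h-g$ satisfies $\|f\|_\infty\le\eps$, then
$$ \|\nabla f\|_2^2\le C\iint|\nabla_uf|^2\,\D\sigma_u\,\mu(\D u).$$
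\end{lemma}

\begin{proof}
For Borel sets $A\subset\Sd$ and points $x\in\Sd$, put
$$ \mathcal E(A)=\int\!\!\int_{A\cap\Su}|\nabla_uf|^2\D\sigma_u\,\mu(\D u),\qquad r(x)=\max\{\rho\ge0:\osc_{B(x,\rho)}f\ge\rho^2/4\}.$$
Then $\osc_{B(x,\rho)}f\le\rho^2/4$ for $\rho\ge r(x)$, with equality for $\rho=r(x)$. If $\nabla f(x)$ exists and is nonzero, then $r(x)>0$. We claim that there is an integer $m=m(d)$ such that, with $\eps=m^{-4}$,
\begin{equation}\label{claim}
\mathcal E\big(B(x,m\,r(x))\big)\ge r(x)^{d+1}/m\qquad\text{for all }x.
\end{equation}

The claim implies the lemma. By Vitali's covering lemma, there are disjoint balls $B(x_i,m\,r(x_i))$ whose fivefold enlargements cover $\{r>0\}$. On the $i$th enlargement, $|\nabla f|\le Cr(x_i)$ by \eqref{grad}. Hence
$$\|\nabla f\|_2^2\le C\sum_i r(x_i)^{d+1}\le C\mathcal E(\Sd).$$

Suppose that the claim is false. For every $m$ choose $K,g,x$ that violate \eqref{claim}, and suppress their index $m$. We may assume $x=e_d$. The number $r=r(x)$ satisfies $0<r\le\sqrt8\,m^{-2}$. For $y\in\R^{d-1}$ put
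$$ \pi_m(y)=\frac{(ry,1)}{|(ry,1)|},\qquad F_m(y)=\frac{f(\pi_m(y))-f(e_d)}{r^2}.$$
Then $|F_m(y)|\le\frac14\max\{1,|y|^2\}$, and $F_m$ has oscillation $1/4$ on the ball of radius $r^{-1}\tan r$ about $0$. Apply Taylor's formula to the $1$-homogeneous extension of $g$, and use $\|f\|_\infty\to0$. This shows that, for suitable affine functions $l_m$,
$$ H_m(y):=r^{-2}h(ry,1)-l_m(y)=\tfrac12|y|^2+F_m(y)+o(1)$$
locally uniformly. The functions $H_m$ are convex. Along a subsequence, therefore, $H_m\to H$ and $F_m\to F$ locally uniformly, where
\begin{equation}\label{limit}
H(y)=\tfrac12|y|^2+F(y),\qquad H(y)\ge\tfrac14|y|^2\ \text{ for }|y|\ge1,
\end{equation}
and $F$ is not constant.

For $u=(u',u_d)$ with $u'\ne0$, let $E_u=\{y:r\langle y,u'\rangle+u_d=0\}$. Then $H_m$ is generated by the image $\nu_m$ of $(\beta r)^{-1}|u'|\,\mu(\D u)$ under $u\mapsto E_u$. Average \eqref{second}, with $y=0$, over the sphere $|z|=2R$. This bounds the $\nu_m$-measure of the hyperplanes meeting $B_R=\{|y|<R\}$, uniformly in $m$. So we may assume that $\nu_m\to\nu$ vaguely. The integrand in \eqref{second} is continuous with compact support, so $\nu$ generates $H$.

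Fix $R$. On $B_R$, the map $\pi_m$ multiplies lengths by $r(1+o(1))$, and it maps $E_u$ into $\Su$. Hence, for large $m$,
$$ \int\!\!\int_{E\cap B_R}|\nabla_EF_m|^2\,\D\mathcal H^{d-2}\,\nu_m(\D E)\le Cr^{-d-1}\mathcal E(B(x,mr))\le C/m,$$
where $\nabla_E$ is the gradient within $E$ and $\mathcal H^{d-2}$ is Hausdorff measure. Let $E\in\supp\nu$ meet $B_R$. For each neighbourhood of $E$, the $\nu_m$-measures have a positive lower limit. Along a subsequence we can thus choose $E_m\to E$ for which the inner integrals tend to zero. By the Poincar\'e inequality and uniform convergence, $F$ is constant on $E\cap B_R$. As $R$ is arbitrary, $F$ is constant on each $E\in\supp\nu$.

By \eqref{limit}, $H$ is not affine on any line. So $\supp\nu$ contains two nonparallel hyperplanes, and every hyperplane meets one of them. It follows that $F$ has a single value $a$ on the union $G$ of the hyperplanes in $\supp\nu$. Since $F$ is not constant, $\R^{d-1}\setminus G$ has a component $\Omega$. On it, $H$ equals an affine function $l$, so $\Omega$ is bounded by \eqref{limit}. The nonzero polynomial $\frac12|y|^2+a-l(y)$ equals $H-l$ on $G$. This contradicts Lemma~\ref{cap}.
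\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{sec5}

\begin{lemma}\label{upper}
Let $K$ be a zonoid such that $\|w\|_\infty\le1/2$ or $\mu(\Sd)=1$. Then $\delta_j(K)\le C\|w\|^2$ for $2\le j\le d$.
\end{lemma}

\begin{proof}
If $\mu(\Sd)=1$, then $w$ is $\beta^{-1}$-Lipschitz. In that case $\|w\|_\infty>1/2$ implies $\|w\|\ge c$, and there is nothing to prove. So let $\|w\|_\infty\le1/2$. We first show by induction on $d$ that
$$V(K)\ge1+d\bar w-C\|w\|^2.$$
For $d=2$ we have $V(K)=1+2\bar w+\Lambda(w)$. For $d\ge3$, formula \eqref{proj} and Lemma~\ref{up} give
\begin{align*}
V(K)&\ge\int\big(1+(d-1)V_u(w,1,\dots,1)-C\|w\|_{(u)}^2\big)\,\mu(\D u)\\
&\ge1+\bar w+(d-1)(\bar w+\Lambda(w))-C\|w\|^2,
\end{align*}
as required. Jensen's inequality gives $V(K^\circ)\ge(1+\bar w)^{-d}$, so $\delta(K)\le C\|w\|^2$. The case $j<d$ follows by induction on $d$ from \eqref{rec} and Lemma~\ref{up}.
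\end{proof}

\begin{lemma}\label{lower}
{\rm(a)} Every normalized body satisfies $\|w\|^2\le C\delta(K)$.

{\rm(b)} For $d\ge3$, every normalized zonoid satisfies $\|w\|^2\le C\delta_{d-1}(K)$.
\end{lemma}

\begin{proof}
Near $B^d$, assertion (a) follows from Lemma~\ref{local}. Elsewhere it follows by compactness, since $\delta$ is continuous and vanishes at no other normalized body.

Suppose that (b) fails. Then $\delta_{d-1}(K)/\|w\|^2\to0$ along a sequence of normalized zonoids, whose generating measures may be assumed to converge weakly. By \eqref{rec} and continuity, the limit zonoid satisfies the hypothesis of Proposition~\ref{rigid}. It is therefore $B^d$. Thus $\mu\to\sigma$ and $\eps:=\|w\|_\infty\to0$. Consider a late member of the sequence.

Let $q_u$ be the orthogonal projection of the restriction $w|_{\Su}$ to the quadratic forms on $u^\perp$, and put $e(u)=\|w-q_u\|_{(u)}$. Note that $\|q_u\|_\infty\le C\eps$. Lemma~\ref{local} in $u^\perp$, formula \eqref{rec} and Lemma~\ref{up} give
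$$ J:=\int e(u)^2\mu(\D u)\le C\delta_{d-1}(K)+C\eps\|w\|^2.$$
By the Sobolev trace inequality, the $L^2$-norm of $w-q_u$ on $\Su\cap v^\perp$ is at most $Ce(u)$ for all $v\ne\pm u$. All norms on quadratic forms are equivalent, so $|q_u-q_v|\le C(e(u)+e(v))$ on this subsphere.

Fix five small closed caps such that any choice of one vector from each is admissible. Since $\mu\to\sigma$, each has $\mu$-measure at least $c$. So they contain vectors $u_i$ with $e(u_i)^2\le CJ$. Lemma~\ref{glue} gives a quadratic form $q$ with
$$ \|q\|_{C^2}\le C\eps,\qquad \int\|w-q\|_{(u)}^2\,\mu(\D u)\le CJ.$$
Now use $Qw=0$ and Lemma~\ref{down} with $g=1+q$:
$$ \|w\|^2\le C\|\nabla w\|_2^2\le C\|\nabla(w-q)\|_2^2\le CJ\le C\delta_{d-1}(K)+C\eps\|w\|^2.$$
Division by $\|w\|^2$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{top} and of Theorem \ref{T1}]
We show by induction on $d$ that all zonoids satisfy
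\begin{equation}\label{compare}
\delta_j(K)\ge c\,\delta(K),\qquad 2\le j\le d.
\end{equation}
This is trivial for $j=d$. Let $j<d$. By linear invariance we may assume that $K$ is normalized. The induction hypothesis and \eqref{rec} give $\delta_j(K)\ge c\,\delta_{d-1}(K)$. Lemmas~\ref{lower}(b) and~\ref{upper} give $\delta_{d-1}(K)\ge c\|w\|^2\ge c\,\delta(K)$. This proves \eqref{compare}.

Let $K$ be generated by $\varphi$. The right inequality of \eqref{top} follows from \eqref{gap}, Lemma~\ref{upper} and \eqref{energy}. For balanced $\varphi$, the left one follows from \eqref{gap}, \eqref{compare}, Lemma~\ref{lower}(a) and \eqref{energy}.

If the variance equals $M_k$, then a balanced linear image of $\widehat X$ has $D(\varphi)=0$. Hence $w=0$ and $\varphi=\sigma$, so this image is isotropic. The converse is clear from \eqref{gap}.
\end{proof}

\begin{proof}[Proof of \eqref{bottom}]
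Abbreviate $[{\bf u}]=[u_1,\dots,u_d]$. Since $\varphi$ is balanced,
\begin{equation}\label{det}
\int[{\bf u}]\,\D\varphi^d\ge\int[{\bf u}]^2\,\D\varphi^d=d!/d^d.
\end{equation}
By \eqref{var} and $\E f_0(Z^{(2)})=4$,
$$ \Var f_0(Z^{(k)})\ge c\,\Var f_0(Z^{(2)})\ge c\,\Pb(f_0(Z^{(2)})=3).$$
We scale $\widehat X$ to have intensity one. Then the intensity of its $2$-faces is at most $C$. Let hyperplanes $E_1,\dots,E_d$ with independent unit normals $u_1,\dots,u_d$ meet at $x$, and let $E_0$ have the unit normal $u_0=\sum t_iu_i$. If
$$0<\dist(x,E_0)\le[{\bf u}]\min\{|t_1|,|t_2|\},$$
then $E_0,E_1,E_2$ bound a triangle in the plane $E_3\cap\dots\cap E_d$ (the whole space if $d=2$), and this triangle lies in $x+B^d$. The process misses that ball with probability $e^{-2}$. Apply the Slivnyak--Mecke formula, and replace the signed distances of $E_1,\dots,E_d$ from $0$ by the variable $x$, with Jacobian $[{\bf u}]$. Each triangle is counted at most $(d+1)!$ times, so
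$$ \Pb(f_0(Z^{(2)})=3)\ge c\int[{\bf u}]^2\min\{|t_1|,|t_2|\}\,\D\varphi^{d+1}.$$
By symmetry, we may replace the minimum by the second largest of $|t_1|,\dots,|t_d|$, at the cost of a constant. That number is at least $\min_i\dist(u_0,\R u_i)/(d-1)$. Integrating over $u_0$ and using \eqref{det}, we obtain the lower bound $c\,T(\varphi)$.

For the upper bound we may assume that $T=T(\varphi)$ is small. Let $b_1,\dots,b_d$ attain $T$, and let $\tau u$ be a measurably chosen point nearest to $u$ among the $\pm b_i$. Then $\int|u-\tau u|\,\varphi(\D u)\le\sqrt2\,T$. The support function $\beta^{-1}\int|\langle x,\tau u\rangle|\,\varphi(\D u)$ defines a parallelepiped $K'$ within Hausdorff distance $CT$ of $K$. Both bodies lie between two fixed concentric balls, and so $[b_1,\dots,b_d]\ge c$.

Let $L=u_1^\perp\cap\dots\cap u_{d-j}^\perp$ and $\rho=\sum_{i=1}^d|u_i-\tau u_i|$. We claim that, for independent $u_1,\dots,u_d$,
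$$ [{\bf u}]\,\big(\vp(K|L)-4^j/j!\big)\le C(\rho+T).$$
We may assume that $\rho$ is small. If the $\tau u_i$ are dependent, then $[{\bf u}]\le\rho$ and the claim holds. Otherwise they are the $b_i$, up to order and sign. The projection of $K'$ to $L'=\bigcap_{i\le d-j}(\tau u_i)^\perp$ is then a parallelepiped, with volume product $4^j/j!$. A rotation within $C\rho$ of the identity takes $L$ to $L'$, and the volume product is Lipschitz on bodies between two fixed concentric balls. This proves the claim. Integration, with \eqref{det} and \eqref{var}, completes the proof of Theorem~\ref{T2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By \eqref{energy} and the bound for the multipliers $\alpha_\ell$,
$$\sum_{\ell\ge1}\ell^{-d}\|\varphi_\ell\|_2^2\le CD(\varphi).$$
If $f$ is $1$-Lipschitz and $g=e^{t^2\Delta}f$, then $\|f-g\|_\infty\le Ct$ and $\sum_{\ell\ge1}\ell^d\|g_\ell\|_2^2\le Ct^{2-d}$. Kantorovich duality and the Cauchy--Schwarz inequality give
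$$ W(\varphi,\sigma)\le C\big(t+t^{1-d/2}D(\varphi)^{1/2}\big).$$
Choosing $t=D(\varphi)^{1/d}$ and using \eqref{top}, we obtain the first assertion.

A measure with at most $2n$ support points has Wasserstein distance at least $c\,n^{-1/(d-1)}$ from $\sigma$. Linear maps preserve the number of directions, so the lower bound $c\,n^{-d/(d-1)}$ follows.

For the upper bound we use stratified sampling, as is customary for sums of distances on spheres; compare \cite{Bec84}. Partition $\Sd$ into $n$ sets $A_i$ of equal measure and diameter at most $Cn^{-1/(d-1)}$, as in \cite{Leo09}. Choose independent uniform points $u_i\in A_i$, and let $\varphi$ be uniform on the points $\pm u_i$. Then
$$ \E D(\varphi)=\sum_{i=1}^n\int_{A_i}\int_{A_i}[u,v]\,\sigma(\D u)\sigma(\D v)\le Cn^{-d/(d-1)}.$$
Now apply the right inequality of \eqref{top}. Balanced images of these processes also show that the exponent $1/d$ cannot be increased.
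\end{proof}

Finally, we note a consequence of Lemma~\ref{lower}(a) for the Banach--Mazur distance $d_{BM}$. Cutting two opposite caps from a ball shows that its exponent is optimal, as observed in \cite{BB11}.

\begin{corollary}\label{C2}
For $d\ge4$, every body satisfies $d_{BM}(K,B^d)\le1+C\delta(K)^{2/(d+1)}$.
\end{corollary}

\begin{proof}
Let $K$ be normalized and put $\eps=\|w\|_\infty$, so that $d_{BM}(K,B^d)\le1+C\eps$. By \eqref{grad}, $|\nabla w|\le C\sqrt\eps$. Hence $|w|\ge\eps/2$ on a cap of radius $c\sqrt\eps$. Sobolev's inequality with $p=2(d-1)/(d-3)$ gives $\eps^{(d+1)/2}\le C\|w\|_p^2\le C\|w\|^2\le C\delta(K)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{sec6}

In this section $Z=Z^{(d)}$, the constants $c,C$ are absolute, $d$ is large, and $(\log d)^2\le m\le\sqrt d$.

First take the product of $\lfloor d/2\rfloor$ independent isotropic Poisson line tessellations, with an additional one-dimensional factor if $d$ is odd. This is a stationary Poisson hyperplane tessellation. Its typical cell is the product of independent typical cells of the factors. By Bonnet, Calka and Reitzner \cite{BCR18}, the isotropic planar typical cell has $l\ge3$ vertices with probability at least $c^ll^{-2l}$. Taking $l=\lfloor m/\log m\rfloor$, we see that the product satisfies
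\begin{equation}\label{product}
\big(\E f_0(Z)^m\big)^{1/m}\ge(cm/\log m)^{\lfloor d/2\rfloor}.
\end{equation}
Since $m/(\log m\log d)\to\infty$ uniformly in our range, it suffices to prove that in the isotropic case
\begin{equation}\label{iso}
\big(\E f_0(Z)^m\big)^{1/m}\le(C\log d)^{d/2}.
\end{equation}

Let $g_1,g_2,\dots$ be independent standard Gaussian vectors in $\Rd$, and put $u_i=g_i/|g_i|$. Let $t_1=\dots=t_d=0$, and let $t_{d+1}<t_{d+2}<\dots$ be an independent Poisson process of rate one on $(0,\infty)$. Define
$$ P=\{x\in\Rd:\langle u_i,x\rangle\le t_i\text{ for all }i\}.$$
The formula of Favis and Weiss \cite{FW98} for the vertex-weighted typical cell (see \cite[Sec.~2]{Sch16}), together with the symmetry of the $2^d$ orthants, gives
$$ \E f_0(Z)^{m+1}=2^d\,\frac{\E\big(f_0(P)^m[u_1,\dots,u_d]\big)}{\E[u_1,\dots,u_d]}\le(2e)^d\,\E f_0(P)^m,$$
where we used \eqref{det}. So it is enough to prove \eqref{iso} for $P$. We first discard two exceptional events.

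Let $N^*$ be the largest index of a facet of $P$, so that $f_0(P)\le(N^*)^d$. For a fixed unit vector $x$ we have $\Pb(\langle u_i,x\rangle\ge1/(2\sqrt d))\ge c$. The sphere has a $1/(4\sqrt d)$-net with at most $e^{Cd\log d}$ points. Hence, for integers $l\ge d^2$, the polytope $P$ lies in $4\sqrt d\,t_{d+l}B^d$ with probability at least $1-e^{-cl}$. Also $t_{d+l}\le2l$ and $t_{dl}>8\sqrt d\,l$ with probability at least $1-2e^{-cl}$. Thus $\Pb(N^*>dl)\le3e^{-cl}$. With $N=d^4$, the event $N^*>N$ therefore contributes $o(1)$ to $\E f_0(P)^m$.

Put $s=\lceil d^{3/4}\rceil$ and $n=d+s$. For an $n$-element set $J\subset\{1,\dots,N\}$, let $A_J$ be the $n\times d$ matrix with rows $g_i$, $i\in J$. Consider the event that
\begin{equation}\label{good}
\det(A_J^\top A_J)\ge\Big(\frac d{2e^2}\Big)^d\quad\text{and}\quad\sum_{i\in J}|g_i|^2\le4d^2\qquad\text{for all such }J.
\end{equation}
The determinant is distributed as a product of independent variables $\chi_j^2$, $s<j\le n$. For $a=\lfloor s/4\rfloor$ we have $\E(\chi_j^2)^{-a}\le(2/j)^a$, whence $\E\det(A_J^\top A_J)^{-a}\le(2e/d)^{ad}$. For a given $J$, the first condition thus fails with probability at most $e^{-ad}$. The second fails with probability at most $e^{-cd^2}$. There are at most $N^n$ sets $J$, so \eqref{good} fails with probability at most $e^{-cd^{7/4}}$. On $\{N^*\le N\}$, this failure contributes at most $N^{dm}e^{-cd^{7/4}}=o(1)$ to $\E f_0(P)^m$.

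It remains to show that $f_0(P)\le(C\log d)^{d/2}$ for almost every realization with $N^*\le N$ and \eqref{good}. Fix such a realization. We lift $P$ to dimension $n$, where its vertices can be counted by the volumes of normal cones. Take new independent standard Gaussian vectors $g_i'\in\R^s$, and put
$$ \widetilde g_i=(g_i,g_i'),\quad \widetilde u_i=\widetilde g_i/|\widetilde g_i|,\quad \widetilde P=\{x\in\R^n:\langle\widetilde g_i,x\rangle\le|g_i|t_i,\ i\le N\}.$$
Then $P=\widetilde P\cap\Rd$. Almost surely both polyhedra are simple, and $\widetilde P$ contains no line. We identify a vertex with the index set of the facets through it, and write $[\widetilde u_J]$ for the absolute determinant of the vectors $\widetilde u_i$, $i\in J$.

The simplices ${\rm conv}(\{0\}\cup\{\widetilde u_i:i\in J\})$, for the vertices $J$ of $\widetilde P$, lie in distinct normal cones and so have disjoint interiors. By \cite{BF88,CP88}, the absolutely convex hull of $N\ge n$ unit vectors in $\R^n$ has volume at most $n^{-n}(C\log(1+N/n))^{n/2}$. Hence
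\begin{equation}\label{cones}
\sum_{J\text{ vertex of }\widetilde P}[\widetilde u_J]\le(C\log d)^{n/2}.
\end{equation}

Each vertex $I$ of $P$ determines a nonempty face of $\widetilde P$, and this face has a vertex $J(I)\supset I$. For fixed $J$, projecting the last $s$ columns orthogonally to the first $d$ gives
$$|\det(\widetilde g_i)_{i\in J}|=\det(A_J^\top A_J)^{1/2}\,\xi_J,$$
where $\xi_J$ is distributed as the absolute determinant of an $s\times s$ standard Gaussian matrix. We have $\E\xi_J^{-1/2}=\prod_{j\le s}\E\chi_j^{-1/2}\le C$, so $\Pb(\xi_J<N^{-3s})\le CN^{-3s/2}$. A given $I$ has at most $N^s$ supersets of size $n$. Thus, with probability at least $1/2$, all of them satisfy $\xi_J\ge N^{-3s}$, and also $|g_i'|^2\le d$ for all $i\le N$. In that case \eqref{good} and the inequality of arithmetic and geometric means give
$$ [\widetilde u_{J(I)}]\ge\Big(\frac d{2e^2}\Big)^{d/2}N^{-3s}(5d)^{-n/2}\ge c^d,$$
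because $s\log d=o(d)$. Each $J$ equals $J(I)$ for at most $N^s$ vertices $I$. Taking expectations over the $g_i'$ in \eqref{cones}, we obtain
$$ \tfrac12c^df_0(P)\le N^s(C\log d)^{n/2}.$$
Hence $f_0(P)\le(C\log d)^{d/2}$, with a larger constant $C$. This proves \eqref{iso}, and with \eqref{product} the theorem. \qed

\end{document}
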